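# A short proof of the order-one instability of Navier boundary layers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Paddick proved that a shear profile which is linearly unstable for the Euler equations generates a nonlinearly unstable boundary layer when the slip length is of order $\sqrt\varepsilon$, where $\varepsilon$ is the viscosity. Perturbations of size $\varepsilon^n$ reach size one in $L^\infty$ in a time of order $n\sqrt\varepsilon\log(1/\varepsilon)$. Existing proofs construct multiscale approximate solutions of high order. We give a proof that uses one truncated eigenmode, an $L^2$ bound for the linearized Euler group, and one enstrophy estimate. It needs no nondegeneracy assumption on the maximal growth rate.

## 1. Introduction

### The theorem

Let $\Omega=\mathbb R\times(0,\infty)$ and $a>0$. Consider
$$
\begin{gathered}
\partial_tu^\varepsilon+u^\varepsilon\cdot\nabla u^\varepsilon-\varepsilon\Delta u^\varepsilon+\nabla p^\varepsilon=0,\qquad \operatorname{div}u^\varepsilon=0\quad\text{in }\Omega,\\
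u_2^\varepsilon=0,\qquad \partial_yu_1^\varepsilon=2a\varepsilon^{-1/2}u_1^\varepsilon\quad\text{at }y=0 .
\end{gathered}\tag{1}
$$
A *profile* is a real function $U(y)$ such that, for some integer $s\ge3$,
$$
U\in W^{s+1,\infty}(0,\infty),\qquad \lim_{y\to\infty}U'(y)=0,\qquad U'(0)=2aU(0). \tag{H}
$$
Let $\overline U(\tau,y)$ be the bounded solution of
$$
\partial_\tau\overline U=\partial_y^2\overline U,\qquad \overline U(0,\cdot)=U,\qquad \partial_y\overline U(\tau,0)=2a\overline U(\tau,0). \tag{2}
$$
Then $\overline U(t,y/\sqrt\varepsilon)e_1$ solves (1), where $e_1=(1,0)$.

Write $\nabla^\perp=(\partial_y,-\partial_x)$. The profile is *linearly unstable* if the Euler equations linearized at $Ue_1$ have a solution $\nabla^\perp(e^{\lambda t+ikx}\Psi(y))$ with $k\in\mathbb R$, $\operatorname{Re}\lambda>0$ and $0\ne\Psi\in H_0^1(0,\infty)$. Equivalently, $\Psi$ solves Rayleigh's equation
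$$
-\Psi''+k^2\Psi+\frac{ikU''}{\lambda+ikU}\Psi=0. \tag{3}
$$
Necessarily $k\neq0$. Let $\sigma_*$ be the supremum of $\operatorname{Re}\lambda$ over all such modes. The energy identity gives $\sigma_*\le\|U'\|_\infty$.

**Theorem.** *Let $U$ satisfy (H) and be linearly unstable. For every integer $n\ge1$ there are $\delta_0,\varepsilon_0>0$ with the following property. For $0<\varepsilon<\varepsilon_0$ there are a solution $u^\varepsilon$ of (1) and a time $T^\varepsilon$ such that $f^\varepsilon=u^\varepsilon-\overline U(t,y/\sqrt\varepsilon)e_1$ satisfies*
$$
\|f^\varepsilon(0)\|_{H^s(\Omega)}\le\varepsilon^n,\qquad 
\|f^\varepsilon(T^\varepsilon)\|_{L^\infty(\Omega)}\ge\delta_0,\qquad
\left|\frac{\sigma_*T^\varepsilon}{\sqrt\varepsilon\log(1/\varepsilon)}-(n+s)\right|\le\frac12 .
$$
*Moreover, as $\varepsilon\to0$,*
$$
\sup_{t\le T^\varepsilon}\|f^\varepsilon(t)\|_{L^2}\to0,\qquad \|f^\varepsilon(T^\varepsilon)\|_{\dot H^q}\to\infty\quad\text{for every }q>1 .
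$$

This contains Paddick's instability theorem [8, Theorem 1.3]. His statement leaves the conditions (H) implicit, and his proof uses stronger ones. It uses bounded derivatives of $U$ and exponential decay of $U''$ [8, §3.1]. The last condition in (H) is the boundary condition of (2) at $\tau=0$. It is needed for the Sobolev estimate of $\overline U-U$ in [8, §3.2.2] and is imposed explicitly in [8, §4.1]. Paddick also assumes that the growth rate has a nondegenerate maximum as a function of $k$ [8, §3.1.1]. We do not assume this.

### Previous proofs

Grenier [4] proved instability of amplitude $\varepsilon^{1/4}$ for the no-slip condition. Paddick [8] adapted his method to (1) and reached amplitude one. Quarisa and Rodrigo [9] extended the method to slip lengths given by any power of $\varepsilon$, for profiles satisfying compatibility conditions of all orders. With a small external force, amplitude one was reached by Grenier and Nguyen [5] for the no-slip condition, and by Quarisa and Rodrigo [10] for shorter slip lengths. These last two proofs use infinite expansions and generator functions.

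The proofs for (1) that I know of all follow Grenier's scheme. They build an approximate solution whose order is high enough to beat the growth rate in the crude energy estimate. In [8] this requires:

- resolvent estimates in all Sobolev spaces, obtained from exponential dichotomies;
- a doubly indexed hierarchy of interior and boundary-layer terms, with divergence correctors;
- sharp Laplace-method bounds for wave packets at every order.

### What is new

The contribution of this paper is a proof that uses none of these three ingredients.

We may assume that the perturbation stays small in $L^\infty$, since otherwise instability has already occurred. Under this assumption, the difference between the perturbation and a single truncated eigenmode solves the linearized Euler equations with a forcing. Apart from an explicit residual, the forcing consists of the viscous term and of terms of order at most one with small coefficients. One enstrophy estimate absorbs both. The estimate is linear in the error, so the great length of the truncated mode does no harm.

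Recovering a lost derivative from the vorticity equation is an idea of Bardos, Guo and Strauss [1] for the Euler equations; see also Lin [6]. Modifying the vorticity so that it vanishes on a Navier boundary is a known device, used for example in [7]. The maximum principle for the vorticity is used as in [2].

Besides textbook inequalities, we use classical two-dimensional well-posedness at fixed viscosity and the following theorem [3, Theorem V.1.11].

**Gearhart–Prüss theorem.** *Let $A$ generate a strongly continuous semigroup on a Hilbert space. If $(\lambda-A)^{-1}$ exists and is uniformly bounded for $\operatorname{Re}\lambda>\gamma$, then $\|e^{tA}\|\le Ce^{\gamma't}$ for some $\gamma'<\gamma$ and all $t\geq0$.*

## 2. Rescaling

We write $\|\cdot\|$ for the spatial $L^2$ norm and $\operatorname{curl}u=\partial_xu_2-\partial_yu_1$. Let $\mathbb P$ be the orthogonal projection of $L^2(\Omega)^2$ onto the divergence-free fields tangent to the boundary. Constants may depend on $U,a,n,s$, but never on $\varepsilon$ or on time.

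Put $\nu=\sqrt\varepsilon$, which is always assumed small, and set
$$
V(t,y)=\overline U(\nu t,y),\qquad u(t,x,y)=f^\varepsilon(\nu t,\nu x,\nu y).
$$
With $V'=\partial_yV$, problem (1) becomes
$$
\begin{gathered}
\partial_tu+V\partial_xu+V'u_2e_1+u\cdot\nabla u-\nu\Delta u+\nabla p=0,\qquad\operatorname{div}u=0,\\
u_2=0,\qquad\partial_yu_1=2au_1\quad\text{at }y=0 .
\end{gathered}\tag{4}
$$
For divergence-free $H^2$ data satisfying the boundary conditions, (4) has a unique global strong solution. It is continuous in time with values in $H^1\cap L^\infty$, and locally in time $u\in L^2_tH^2$ and $\partial_tu,\nabla p\in L^2_tL^2$. We take no bound uniform in $\nu$ from this theory.

The base flow moves slowly:
$$
\|V(t)-U\|_{W^{2,\infty}}\le C\sqrt{\nu t}. \tag{5}
$$
Indeed, by (H) the odd extension $G_0$ of $U'-2aU$ belongs to $W^{2,\infty}(\mathbb R)$. Hence $G(\tau)=e^{\tau\partial_y^2}G_0$ satisfies $\|G(\tau)-G_0\|_{W^{1,\infty}}\le C\sqrt\tau$. Now (5) follows from
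$$
\overline U(\tau,y)=-\int_0^\infty e^{-2az}G(\tau,y+z)\,dz,\qquad \partial_y\overline U=2a\overline U+G .
$$

## 3. The linearized Euler group

On the range of $\mathbb P$, let
$$
Lw=\mathbb P(U\partial_xw+U'w_2e_1).
$$
After Fourier transformation in $x$, this operator acts at each frequency $k\ne0$ as a bounded operator $L_k$ on
$$
\mathcal H_k=\{(\psi',-ik\psi):\psi\in H_0^1(0,\infty)\}\subset L^2(0,\infty)^2 .
$$
The first term of $L$ is skew-adjoint and the second is bounded, so $-L$ generates a group.

**Lemma 1.** *For every $\gamma>\sigma_*$ there are $\gamma'<\gamma$ and $C$ such that $\|e^{-tL}\|_{L^2\to L^2}\le Ce^{\gamma't}$ for $t\ge0$.*

*Proof.* It suffices to prove
$$
\|w\|\le C\|(\lambda+L_k)w\|\qquad(k\ne0,\ \operatorname{Re}\lambda\ge\gamma,\ w\in\mathcal H_k). \tag{6}
$$
Indeed, a point of maximal real part in the spectrum of $-L_k$ is an approximate eigenvalue. So (6) shows that the resolvents exist and are uniformly bounded for $\operatorname{Re}\lambda\ge\gamma$. Plancherel's theorem and the Gearhart–Prüss theorem then give the lemma.

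Suppose (6) fails. Then there is a sequence of triples $k$, $\lambda$, $w=(\psi',-ik\psi)$, whose index we omit, with $\|w\|=1$ and $g=(\lambda+L_k)w\to0$.

The real part of $\langle g,w\rangle$ gives $\gamma\le\|U'k\psi\|+o(1)$. Choose $Y$ such that $|U'|\le\gamma/2$ on $[Y,\infty)$. Then
$$
\liminf\|k\psi\|_{L^2(0,Y)}>0. \tag{7}
$$
Since $|\psi(y)|\le\sqrt y\,\|\psi'\|\le\sqrt y$, the sequence $k$ stays away from zero.

Put $\mu(y)=\lambda+ikU(y)$, so that $|\mu|\ge\gamma$ and $|\mu'|\le C|k|$. The curl of the equation for $w$ is
$$
\mu(k^2\psi-\psi'')+ikU''\psi=ikg_2-g_1' .
$$
Testing against $\varphi/\mu$, with $\varphi\in H_0^1$, gives
$$
\left|\int_0^\infty\Big(\psi'\varphi'+k^2\psi\varphi+\frac{ikU''}{\mu}\psi\varphi\Big)dy\right|
\le C\|g\|\big(\|\varphi'\|+\|k\varphi\|\big). \tag{8}
$$
The choice $\varphi=\bar\psi$ yields
$$
1\le\frac{\|U''\|_\infty}{|k|\inf_y|\mu|}+o(1).
$$
Thus $k$ is bounded. As $k$ stays away from zero, $\inf|\mu|$ is also bounded, and hence so is $\lambda$.

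Along a subsequence, $k$ and $\lambda$ converge, and $\psi$ converges weakly in $H_0^1$ and strongly in $L^2(0,Y)$. The limit is nonzero by (7). By (8) it solves (3) with $\operatorname{Re}\lambda\ge\gamma>\sigma_*$, a contradiction. ∎

## 4. One truncated mode

Let $N=2(n+s)$. Fix an unstable mode $(k,\lambda,\Psi)$ whose growth rate $\sigma=\operatorname{Re}\lambda$ is so close to $\sigma_*$ that
$$
\sigma\le\sigma_*<\gamma:=\Big(1+\frac1{8N}\Big)\sigma<2\sigma. \tag{9}
$$
By (3) and (H), $\Psi\in H^{s+1}\subset W^{3,\infty}$. To meet the Navier condition, replace $\Psi$ by
$$
\Phi(y)=\Psi(y)+\big(a\Psi'(0)-\tfrac12\Psi''(0)\big)\,y^2e^{-y/\sqrt\nu}.
$$
Then $\Phi(0)=0$ and $\Phi''(0)=2a\Phi'(0)$. With $m(y)=\min(y,1)$, scaling gives
$$
\|\partial_y^j(\Phi-\Psi)\|\le C_j\nu^{5/4-j/2},\qquad
\|\Phi\|_{W^{2,\infty}}+\|m\Phi'''\|_\infty\le C. \tag{10}
$$

Fix a real $\chi\in C_c^\infty(\mathbb R)$ equal to $1$ on $[-1,1]$. Set
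$$
\ell=\nu^{-1/4},\qquad\chi_\ell(x)=\chi(x/\ell),\qquad\rho(t)=\nu^Ne^{\sigma t},
$$
and define
$$
v=\nu^N\operatorname{Re}\nabla^\perp\big(\chi_\ell(x)\,e^{\lambda t+ikx}\,\Phi(y)\big).
$$
This field is divergence-free and satisfies both boundary conditions in (4). **Let $u$ be the solution of (4) with $u(0)=v(0)$.**

We consider only times at which $\rho\le1$. For these times $t\le C\log(1/\nu)$, so (5) gives
$$
\|V-U\|_{W^{2,\infty}}\le\nu^{1/4}. \tag{11}
$$

**Lemma 2.** *If $z\in H^1(\Omega)^2$ and $z_2=0$ on the boundary, then*
$$
\|z\cdot\nabla v\|+\|z\cdot\nabla\operatorname{curl}v\|\le C\rho\|z\|_{H^1}. \tag{12}
$$
*For a suitable pressure $p_v$, the residual*
$$
R=\partial_tv+V\partial_xv+V'v_2e_1+v\cdot\nabla v-\nu\Delta v+\nabla p_v
$$
*satisfies*
$$
r:=\|R\|+\|\operatorname{curl}R\|\le C\sqrt\ell\,(\nu^{1/4}\rho+\rho^2). \tag{13}
$$

*Proof.* By (10), the functions $\nabla v$, $\partial_x\operatorname{curl}v$ and $m\,\partial_y\operatorname{curl}v$ are bounded by $C\rho$. Hardy's inequality gives $\|z_2/m\|\le\|z_2\|+2\|\partial_yz_2\|$. This proves (12).

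By (3), the pair
$$
v^0=\nu^N\operatorname{Re}\nabla^\perp(e^{\lambda t+ikx}\Psi),\qquad
p^0=\nu^N\operatorname{Re}\Big[e^{\lambda t+ikx}\Big(U'\Psi-\frac{\lambda+ikU}{ik}\Psi'\Big)\Big]
$$
solves $\partial_tv^0+U\partial_xv^0+U'v^0_2e_1+\nabla p^0=0$. Take $p_v=\chi_\ell p^0$ and put $d=v-\chi_\ell v^0$. Then
$$
\begin{aligned}
R={}&\big[\chi_\ell'(Uv^0+p^0e_1)\big]+\big[\partial_td+U\partial_xd+U'd_2e_1\big]\\
&+\big[(V-U)\partial_xv+(V-U)'v_2e_1\big]-\big[\nu\Delta v\big]+v\cdot\nabla v .
\end{aligned}
$$
All terms are supported in $|x|\le C\ell$, and each term of $d$ contains $\chi_\ell'$ or $\Phi-\Psi$. The $H^1$ norms of the four brackets are therefore at most $C\sqrt\ell\,\rho$ times, respectively,
$$
\ell^{-1},\qquad \ell^{-1}+\|\Phi-\Psi\|_{H^2},\qquad\|V-U\|_{W^{2,\infty}},\qquad\nu\|\Phi\|_{H^4}.
$$
Each of these is $O(\nu^{1/4})$ by (10) and (11). For the last term, use $\operatorname{curl}(v\cdot\nabla v)=v\cdot\nabla\operatorname{curl}v$ and apply (12) with $z=v$, noting that $\|v\|_{H^1}\le C\sqrt\ell\,\rho$. ∎

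## 5. The error estimate

**Lemma 3.** *There are $\delta\in(0,1)$ and $C_1>0$ such that the following holds for all small $\nu$. If $\|u\|_\infty\le\delta$ and $\rho\le\delta$ on $[0,t]$, then*
$$
\|u(t)-v(t)\|\le C_1\sqrt\ell\,\rho(t)\big(\nu^{1/8}+\rho(t)\big). \tag{14}
$$

*Proof.* The constants $C$ below do not depend on $\delta$, and we assume $\nu^{1/4}\le\delta$. Put
$$
w=u-v,\qquad\zeta=\operatorname{curl}w,\qquad\theta=\zeta+2aw_1 .
$$
The boundary conditions give $\theta=0$ at $y=0$. The identities $\|\nabla w\|=\|\zeta\|$ and $\Delta w=-\nabla^\perp\zeta$ give
$$
\|w\|_{H^1}\le C(\|w\|+\|\theta\|),\qquad\|\Delta w\|\le\|\nabla\theta\|+2a\|\nabla w\|. \tag{15}
$$
We shall estimate the function of time
$$
E=\delta(\|w\|+\|\theta\|)+\nu\|\nabla\theta\|+r
$$
in the weighted norm
$$
[\![f]\!]^2=\int_0^te^{-2\gamma\tau}\|f(\tau)\|^2\,d\tau .
$$
For functions of time alone, $\|f(\tau)\|$ means $|f(\tau)|$. Since $u$ is a strong solution, $[\![E]\!]$ is finite.

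*Step 1: the velocity.* Subtracting the equations for $u$ and $v$ gives $w(0)=0$ and
$$
\partial_tw+U\partial_xw+U'w_2e_1+\nabla\pi=F, \tag{16}
$$
where $\pi=p-p_v$ and
$$
F=\nu\Delta w-\big((V-U)e_1+u\big)\cdot\nabla w-(V-U)'w_2e_1-w\cdot\nabla v-R .
$$
By the hypotheses, (11), (12) and (15), we have $\|F\|\le CE$. Duhamel's formula and Lemma 1 bound $e^{-\gamma\tau}\|w(\tau)\|$ by the convolution of $e^{-\gamma\tau}E(\tau)$ with $Ce^{-(\gamma-\gamma')\tau}$. This kernel is in $L^1\cap L^2(0,\infty)$, so
$$
[\![w]\!]+e^{-\gamma t}\|w(t)\|\le C[\![E]\!]. \tag{17}
$$

The field $U\partial_xw-U'w_2e_1=-\nabla^\perp(Uw_2)$ is divergence-free and tangent to the boundary. Applying $I-\mathbb P$ to (16) therefore gives
$$
\|\nabla\pi\|=\|(I-\mathbb P)(F-2U'w_2e_1)\|\le C(E+\|w\|). \tag{18}
$$

*Step 2: the vorticity.* Let $\mathcal D=\partial_t+(Ve_1+u)\cdot\nabla-\nu\Delta$. Equation (16) and its curl read
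$$
\begin{aligned}
\mathcal Dw&=-V'w_2e_1-w\cdot\nabla v-R-\nabla\pi,\\
\mathcal D\zeta&=V''w_2-w\cdot\nabla\operatorname{curl}v-\operatorname{curl}R .
\end{aligned}
$$
By (12), (15) and (18), $\|\mathcal D\theta\|\le C(E+\|w\|)$. Thus $[\![\mathcal D\theta]\!]\le C[\![E]\!]$ by (17).

The drift in $\mathcal D$ is divergence-free, and $\theta$ vanishes on the boundary and at time zero. Integrating $e^{-2\gamma\tau}\theta\,\mathcal D\theta$ over $(0,t)\times\Omega$ gives
$$
\gamma[\![\theta]\!]^2+\nu[\![\nabla\theta]\!]^2\le[\![\mathcal D\theta]\!]\,[\![\theta]\!].
$$
The computation is legitimate because $\theta\in L^2_tH_0^1$ and $\partial_t\theta\in L^2_tH^{-1}$. Hence
$$
[\![\theta]\!]+\sqrt\nu\,[\![\nabla\theta]\!]\le C[\![E]\!]. \tag{19}
$$

*Step 3: absorption.* Inserting (17) and (19) into the definition of $E$, we find
$$
[\![E]\!]\le C(\delta+\sqrt\nu)[\![E]\!]+[\![r]\!].
$$
Fix $\delta$ so small that $2C\delta\le1/2$. Then $[\![E]\!]\le2[\![r]\!]$. By (17) and (13),
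$$
\|w(t)\|\le C\sqrt\ell\,e^{\gamma t}\big(\nu^{1/4}[\![\rho]\!]+[\![\rho^2]\!]\big).
$$
Finally, (9) and $e^{\sigma t}\le\nu^{-N}$ give
$$
e^{\gamma t}[\![\rho]\!]\le C\rho(t)e^{(\gamma-\sigma)t}\le C\nu^{-1/8}\rho(t),
\qquad e^{\gamma t}[\![\rho^2]\!]\le C\rho(t)^2 .
$$
This proves (14). ∎

## 6. Proof of the theorem

**Amplitude.** On $Q=(-\ell,\ell)\times(0,1)$ we have $v_2=\nu^N\operatorname{Re}(-ike^{\lambda t+ikx}\Phi)$. For $A\in\mathbb C$,
$$
\int_{-\ell}^{\ell}\big(\operatorname{Re}(Ae^{ikx})\big)^2dx\ge\Big(\ell-\frac1{2|k|}\Big)|A|^2 .
$$
Also $\Phi\to\Psi$ in $L^2$, and $\Psi\not\equiv0$ on $(0,1)$ by uniqueness for the ODE (3). So there is $c>0$ such that, for small $\nu$,
$$
\|v(t)\|_{L^2(Q)}\ge4c\sqrt\ell\,\rho(t).
$$

Let $\kappa=\min(\delta,c/C_1)$ and define $T$ by $\rho(T)=\kappa$. Take $\nu$ so small that $T>0$, $\|u(0)\|_\infty<\delta$ and $C_1\nu^{1/8}\le c$. Let $t_*$ be the largest time in $[0,T]$ such that $\|u\|_\infty\le\delta$ on $[0,t_*]$.

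If $t_*<T$, then $\|u(t_*)\|_\infty=\delta$ by continuity. If $t_*=T$, then Lemma 3 gives
$$
\sqrt{2\ell}\,\|u(T)\|_\infty\ge\|v(T)\|_{L^2(Q)}-\|u(T)-v(T)\|\ge2c\kappa\sqrt\ell .
$$
In both cases
$$
\|u(t_*)\|_\infty\ge\delta_0:=\min(\delta,c\kappa). \tag{20}
$$
This is the required lower bound at $T^\varepsilon=\nu t_*$. Lemma 3 also gives
$$
\|u(t)\|\le C\nu^{-1/8}\rho(t)\qquad(0\le t\le t_*). \tag{21}
$$

**Time.** We check that $t_*$ cannot be much smaller than $T$. The vorticity $\omega=\operatorname{curl}u$ satisfies $\mathcal D\omega=V''u_2$, with boundary value $-2au_1$. On $[0,t_*]$ the source, the boundary value and the initial value are all bounded by a constant. The maximum principle gives $\|\omega(t_*)\|_\infty\le C(1+T)$.

Extend $u$ to the plane with $u_1$ even and $u_2$ odd in $y$. For $h>0$, the identity
$$
u=e^{h^2\Delta}u+\int_0^{h^2}\nabla^\perp e^{\tau\Delta}\omega\,d\tau
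$$
gives $\|u\|_\infty\le C(h^{-1}\|u\|+h\|\omega\|_\infty)$. Optimizing in $h$ yields $\|u\|_\infty^2\le C\|u\|\,\|\omega\|_\infty$. By (20) and (21),
$$
\delta_0^2\le C(1+T)\nu^{-1/8}\rho(t_*).
$$
Since $T\le C\log(1/\nu)$, it follows that $\nu\le\rho(t_*)\le1$ for small $\nu$. Together with (9), this gives
$$
N-1\le\frac{\sigma_*t_*}{\log(1/\nu)}\le N+\frac18 .
$$
As $N=2(n+s)$ and $\nu=\sqrt\varepsilon$, the stated estimate for $T^\varepsilon$ follows.

**Initial data.** Undoing the rescaling multiplies the $H^s$ norm by at most $\nu^{1-s}$. By (10), for small $\nu$,
$$
\|f^\varepsilon(0)\|_{H^s}\le C\nu^{1-s}\nu^N\sqrt\ell\,\|\Phi\|_{H^{s+1}}
\le C\nu^{N+13/8-3s/2}\le\nu^{N-2s}=\varepsilon^n .
$$

**The $L^2$ and $\dot H^q$ norms.** By (21),
$$
\sup_{t\le T^\varepsilon}\|f^\varepsilon(t)\|=\nu\sup_{t\le t_*}\|u(t)\|\le C\nu^{7/8}\to0 .
$$
For $q>1$, Sobolev embedding and dilation on the half-plane give
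$$
\|f\|_\infty\le C_q\|f\|^{1-1/q}\|f\|_{\dot H^q}^{1/q}.
$$
Apply this to $f=f^\varepsilon(T^\varepsilon)$. The left side is at least $\delta_0$ and the $L^2$ norm tends to zero, so $\|f^\varepsilon(T^\varepsilon)\|_{\dot H^q}\to\infty$. This completes the proof. ∎
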